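\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}[1]{{\mathcal{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\Inf}{\mathbf{I}}
\newcommand{\Div}{\mathbf{D}}

\begin{document}

\title{Small universal posets must have exponential dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bastide, Groenland and Nenadov [\emph{Smaller universal posets}, 2025] asked for the least size of a subposet of the Boolean lattice $2^{[n]}$ that contains all $n$-element posets, and placed it between $2^{n/4+o(n)}$ and $2^{2n/3+o(n)}$.

We prove that the answer is $2^{n/2+o(n)}$, so the exponent is twice the one suggested by counting posets. The lower bound holds for every universal poset of Dushnik--Miller dimension $2^{o(n)}$. The upper bound uses the Regularity Lemma for posets of Hladk\'y, M\'ath\'e, Patel and Pikhurko.

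We also show that transitivity can be expensive when the dimension is unrestricted. For every $\e>0$, some hereditary class of posets has universal digraphs of polynomial size, while its universal posets have at least $2^{n^{1/2-\e}}$ elements.
\end{abstract}

\maketitle

\section{Introduction}

Given a class of finite structures, one can ask for a small structure $U$ that contains all $n$-element members of the class. There is an immediate lower bound, as $\binom{|U|}{n}$ is at least the number of their isomorphism types. This counting bound is often close to the truth. For graphs, it is asymptotically exact by a theorem of Alon~\cite{alon}.

We study this question for finite posets. A poset $U$ \emph{contains} $P$ if there is an \emph{embedding} $f:P\to U$, that is, a map such that $x\preceq y$ if and only if $f(x)\preceq f(y)$.

\begin{definition}
A poset is \emph{$n$-universal} if it contains every poset with $n$ elements. Let $u(n)$ be the least size of an $n$-universal poset.
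\end{definition}

The problem of estimating $u(n)$ is due to Hamkins~\cite{hamkins}. There are $2^{n^2/4+o(n^2)}$ posets with $n$ elements (see Kleitman and Rothschild~\cite{KR}), so counting gives $u(n)\ge 2^{n/4-o(n)}$. In the other direction, sending each element to the set of elements below or equal to it shows that the Boolean lattice $(2^{[n]},\subseteq)$ is $n$-universal.

Bonamy, Esperet, Groenland and Scott~\cite{BEGS} showed that the size $2^{n/4+o(n)}$ is attained if the host may be an arbitrary digraph, not necessarily transitive. The first exponential improvement on $u(n)\le 2^n$ came from Bastide, Groenland and Nenadov~\cite{BGN}. They found an $n$-universal family of $2^{2n/3+O(\sqrt n)}$ subsets of $[n]$ and raised the following question.

\begin{problem}[{\cite[Section~4]{BGN}}]\label{problem}
What is the least size $b(n)$ of an $n$-universal subposet of $(2^{[n]},\subseteq)$?
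\end{problem}

Later, Balogh, Garcia and Sales~\cite{BGS} used Szemer\'edi's Regularity Lemma to prove that $u(n)\le 2^{n/2+o(n)}$. Their host is not constructed inside the Boolean lattice. As far as we know, the best lower bound on $b(n)$ has been the counting bound. Here we determine the exponent in Problem~\ref{problem}.

\begin{theorem}\label{th:boolean}
We have $b(n)=2^{n/2+o(n)}$.
\end{theorem}

The lower bound holds far beyond the Boolean lattice. The \emph{dimension} of a poset, introduced by Dushnik and Miller~\cite{DM}, is the least number of linear orders whose intersection is the given order. For example, each subposet of $2^{[n]}$ has dimension at most $n$. The \emph{height} of a poset is the largest size of a chain in it. All logarithms are binary.

\begin{theorem}\label{th:dim}
If a poset $U$ of dimension $d$ contains every $n$-element poset of height at most three, then
\begin{equation}\label{eq:dim}
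 \log|U|\ \ge\ \frac n2-\sqrt{n\log(dn)}-1.
\end{equation}
\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{cor}
Whenever $n\le d(n)\le 2^{o(n)}$, the least size of an $n$-universal poset of dimension at most $d(n)$ is $2^{n/2+o(n)}$. For each fixed $c>0$, an $n$-universal poset with at most $2^{(1/2-c)n}$ elements has dimension at least $2^{c^2n-o(n)}$.\qed
\end{corollary}

In particular, the exponent $1/2$ cannot be improved by a set system on a subexponential number of points, or by a subposet of a product of subexponentially many chains.

We do not determine $u(n)$ itself. The main evidence for the value $2^{n/4+o(n)}$ is the result of~\cite{BEGS} on universal digraphs (see the discussion in~\cite{BGS}). One might hope for a general procedure that turns a universal digraph into a universal poset of comparable size. Our last result shows that no such procedure can have polynomial cost. A class of posets is \emph{hereditary} if it is closed under isomorphism and under taking induced subposets. We view a poset as the digraph of its strict order relation.

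\begin{theorem}\label{th:gap}
For every $\e>0$ there are a hereditary class $\C P$ of posets of height at most three and a constant $C$ such that the following holds for all large $n$. Let $\C P_n$ consist of the members of $\C P$ with at most $n$ elements.
\begin{enumerate}
\item[(i)] Some acyclic digraph with at most $n^C$ vertices contains every member of $\C P_n$ as an induced subdigraph.
\item[(ii)] Each poset that contains every member of $\C P_n$ has at least $2^{n^{1/2-\e}}$ elements.
\end{enumerate}
\end{theorem}

Let us comment on the proofs. The construction for Theorem~\ref{th:boolean} rests on the Regularity Lemma for posets, which Hladk\'y, M\'ath\'e, Patel and Pikhurko~\cite{HMPP} proved when answering a question of Janson~\cite{janson} on poset limits. It yields a dichotomy: either half of the poset is close to an antichain, or every down-set can be described by about $n/2$ bits. This is modelled on the division into wide and narrow posets in~\cite{BGN}. Regularity was applied to universality problems for posets earlier in~\cite{BEGS,BGS}.

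For Theorem~\ref{th:dim}, we insert a few new elements into the middle of the standard example of Dushnik and Miller. In a host of small dimension, the image of each new element has to record almost all of its relations. Theorem~\ref{th:gap} combines the graphs of Ruzsa and Szemer\'edi~\cite{RS} with an entropy argument.

\medskip
After fixing notation in Section~\ref{notation}, we collect three lemmas in Section~\ref{aux}. Theorems~\ref{th:dim}, \ref{th:boolean} and~\ref{th:gap} are proved in Sections~\ref{pf:dim}, \ref{pf:boolean} and~\ref{pf:gap} respectively. Section~\ref{conclusion} discusses the sharpness of our results and what remains open.

\section{Notation}\label{notation}

We write $[n]:=\{1,\dots,n\}$. A subset $I$ of a poset $P$ is a \emph{down-set} if $x\prec y$ and $y\in I$ imply $x\in I$. Complements of down-sets are \emph{up-sets}. For $S,T\subseteq P$, let
\[
 e(S,T):=\big|\{(x,y)\in S\times T: x\prec y\}\big|.
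\]
Call $X\subseteq P$ \emph{$s$-thin} if each $x\in X$ has fewer than $s$ elements of $X$ strictly below it. Thus the $1$-thin sets are the antichains, and subsets of $s$-thin sets are $s$-thin.

Let $h(\gamma):=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$. For $0<\gamma\le1/2$, the set $[n]$ has at most $2^{h(\gamma)n}$ subsets of size at most $\gamma n$.

Entropy, mutual information and Kullback--Leibler divergence are denoted by $\Ent$, $\Inf$ and $\Div$; see~\cite{CT} for their basic properties. Besides the chain rule, we need two standard facts. First, if $X_1,\dots,X_m$ are independent, then for every $Y$ we have
\begin{equation}\label{eq:super}
 \sum_{i=1}^m\Inf(X_i;Y)\le \Inf(X_1,\dots,X_m;Y).
\end{equation}
Second, Pinsker's inequality implies that any two distributions $\rho,\sigma$ on a finite set satisfy
\begin{equation}\label{eq:pinsker}
 |\rho(E)-\sigma(E)|\le\sqrt{\Div(\rho\,\|\,\sigma)/2}\qquad\mbox{for every event $E$.}
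\end{equation}

\section{Auxiliary lemmas}\label{aux}

We use the Regularity Lemma for posets in the following form, which is obtained by combining Theorem~6.1 and Lemma~6.4 of~\cite{HMPP}.

\begin{lemma}[Hladk\'y, M\'ath\'e, Patel and Pikhurko~\cite{HMPP}]\label{lm:reg}
For every $\e>0$ there is $M$ such that each poset $P$ admits a partition into (possibly empty) parts $V_1,\dots,V_M$ and reals $d_{ij}\in[0,1]$ satisfying
\begin{equation}\label{eq:reg}
 \Big|\,e(S,T)-\sum_{i<j}d_{ij}\,|V_i\cap S|\,|V_j\cap T|\,\Big|\le\e|P|^2
 \qquad\mbox{for all $S,T\subseteq P$.}
\end{equation}
\end{lemma}

The next lemma says that the elements of a thin set cost almost nothing. For antichains, a result of this type is \cite[Lemma~3.2]{BGN}. We follow that proof in our treatment of the elements outside the set.

\begin{lemma}\label{lm:thin}
Let $1\le s<m\le n$ be integers. Every $n$-element poset that has an $s$-thin set of size $m$ is contained in the family
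\[
 \C F(n,m,s):=\big\{S\subseteq[n]:\ |S\cap[m]|\le s\ \mbox{ or }\ [m]\subseteq S\big\},
\]
ordered by inclusion.
\end{lemma}

\begin{proof}
Identify the poset $P$ with $[n]$ so that the thin set is $X=[m]$. Let $D$ be the down-set of all $z$ such that $z\preceq x$ for some $x\in X$. By transitivity,
\begin{equation}\label{eq:few}
 |\{v\in X: v\preceq z\}|\le s\qquad\mbox{for every $z\in D$.}
\end{equation}
With each $v\in P$ we associate the up-set
\[
 Q_v:=\begin{cases}
 \{z: v\preceq z\}\cup(P\setminus D), & v\in X,\\
 \{z: v\preceq z\}, & v\in D\setminus X,\\
 \{z: z\not\preceq v\}, & v\in P\setminus D.
 \end{cases}
\]
Let $f(z):=\{v\in[n]: z\in Q_v\}$. As each $Q_v$ is an up-set, $y\preceq z$ implies $f(y)\subseteq f(z)$.

Conversely, suppose that $y\not\preceq z$. We need $v$ with $y\in Q_v$ and $z\notin Q_v$. If $z\notin D$, take $v:=z$. If $y,z\in D$, take $v:=y$. If $z\in D$ and $y\notin D$, take any $v\in X$ with $v\not\preceq z$; it exists by~(\ref{eq:few}) since $s<m$. Hence $f$ is an embedding.

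Finally, $|f(z)\cap X|\le s$ for $z\in D$ by~(\ref{eq:few}), while $X\subseteq f(z)$ for $z\notin D$. So $f$ takes values in $\C F(n,m,s)$.
\end{proof}

The last lemma is needed only for Theorem~\ref{th:gap}. It is a subsampling statement for dense constraint satisfaction problems, of the kind studied in~\cite{BHHS}. We prove it by conditioning on a few variables in order to make the others nearly pairwise independent. This is a known technique; see e.g.\ Raghavendra and Tan~\cite{RT} and Brand\~ao and Harrow~\cite{BH}.

\begin{lemma}\label{lm:sample}
Let $G$ be a graph with $N$ vertices and at least $\tau N^2$ edge-disjoint triangles. Let $H$ be a triangle-free graph with at most $2^k$ vertices. Let $x_1,\dots,x_n$, where $n\ge6$, be independent uniform vertices of $G$. If $G[\{x_1,\dots,x_n\}]$ has a homomorphism to $H$ with probability at least $1-\eta$, then
\[
 2\tau\le\eta+\sqrt{3k/\sqrt n}.
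\]
\end{lemma}

\begin{proof}
For each outcome choose a map $\{x_1,\dots,x_n\}\to V(H)$, which is a homomorphism whenever one exists. Let $c_i$ be the image of $x_i$ and let $Z_i:=(x_i,c_i)$. By applying an independent uniform permutation to the indices, we can assume that $(Z_1,\dots,Z_n)$ is exchangeable. The $x_i$ remain independent and uniform. Let $\Pi_t:=(Z_1,\dots,Z_t)$.

Exchangeability and~(\ref{eq:super}) give, for $0\le t<n$, that
\begin{equation}\label{eq:leak}
\begin{split}
 (n-t)\,\Inf(x_{t+1};\Pi_t)&\le\Inf(x_{t+1},\dots,x_n;\Pi_t)\\
 &=\Inf(x_{t+1},\dots,x_n;\,c_1,\dots,c_t\mid x_1,\dots,x_t)\ \le\ tk.
\end{split}
\end{equation}
Let $r:=\lceil\sqrt n\,\rceil\le n/2$ and $g_t:=\Ent(Z_{t+1}\mid\Pi_t)$. We have $g_0\le\log N+k$, while~(\ref{eq:leak}) implies that $g_r\ge\Ent(x_{r+1}\mid\Pi_r)\ge\log N-k$. By exchangeability,
\[
 g_t-g_{t+1}=\Inf(Z_{t+1};Z_{t+2}\mid\Pi_t).
\]
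Thus we can fix $t$ with $0\le t<r$ such that
\begin{equation}\label{eq:two}
 \Inf(Z_{t+1};Z_{t+2}\mid\Pi_t)\le\frac{2k}{\sqrt n}
 \qquad\mbox{and}\qquad
 \Inf(x_{t+1};\Pi_t)\le\frac{2k}{\sqrt n}.
\end{equation}
(The second bound follows from~(\ref{eq:leak}), as $t<\sqrt n$ and $n-t\ge n/2$.)

Condition on $\Pi_t=\pi$. Let $\rho_\pi$ be the law of $(Z_{t+1},Z_{t+2})$. Its two marginals are equal; call them $\mu_\pi$. Define
\[
 \nu_\pi(x,c):=\frac1N\,\mu_\pi(c\mid x),\qquad x\in V(G),\ c\in V(H),
\]
where the distribution $\mu_\pi(\,\cdot\mid x)$ is chosen arbitrarily if $x$ has probability zero. Then
\[
 \Div(\rho_\pi\,\|\,\nu_\pi\otimes\nu_\pi)
 =\Div(\rho_\pi\,\|\,\mu_\pi\otimes\mu_\pi)+2\,\Div(\mu_\pi\,\|\,\nu_\pi).
\]
Here $\Div(\mu_\pi\,\|\,\nu_\pi)$ is the divergence of the conditional law of $x_{t+1}$ from the uniform one. So the averages over $\pi$ of the two divergences on the right are the two quantities in~(\ref{eq:two}). Hence the average of the left-hand side is at most $6k/\sqrt n$.

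Let $E$ be the set of pairs $((x,c),(x',c'))$ such that $x,x'$ are adjacent in $G$ but $c,c'$ are not adjacent in $H$. The average of $\rho_\pi(E)$ is at most $\eta$.

On the other hand, given $\pi$, choose $f(x)\in V(H)$ according to $\mu_\pi(\,\cdot\mid x)$, independently for all $x\in V(G)$. Since $H$ is triangle-free, each triangle of $G$ has an edge that $f$ does not map to an edge. So $G$ always has at least $\tau N^2$ such edges. Taking the expectation and counting each edge in both directions, we get $(\nu_\pi\otimes\nu_\pi)(E)\ge2\tau$. The lemma now follows from~(\ref{eq:pinsker}) and the concavity of the square root.
\end{proof}

\section{Proof of Theorem~\ref{th:dim}}\label{pf:dim}

Let the order of $U$ be the intersection of linear orders $L_1,\dots,L_d$. Let $\ell:=\log(dn)$. We can assume that $\sqrt{n\ell}<n/2-1$, as otherwise~(\ref{eq:dim}) is trivial. Choose an integer $k$ of the same parity as $n$ with
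\[
 \sqrt{n\ell}\le k<\sqrt{n\ell}+2,
\]
and let $N:=(n-k)/2$. Both $k$ and $N$ are positive integers.

For each sequence $R=(R_1,\dots,R_N)$ of subsets of $[k]$, define $P_R$ on the elements $a_1,\dots,a_N$, $t_1,\dots,t_k$, $b_1,\dots,b_N$ by taking exactly the following relations:
\begin{equation}\label{eq:PR}
 a_i\prec t_j\ \mbox{ if } j\in R_i,\qquad
 t_j\prec b_i\ \mbox{ if } j\notin R_i,\qquad
 a_i\prec b_{i'}\ \mbox{ if } i\ne i'.
\end{equation}
If $a_i\prec t_j\prec b_{i'}$, then $j\in R_i\setminus R_{i'}$, so $i\ne i'$ and $a_i\prec b_{i'}$. There are no other paths of length two. Thus $P_R$ is an $n$-element poset of height at most three, and we can fix an embedding $f_R:P_R\to U$.

For each $i\in[N]$, the elements $a_i$ and $b_i$ are incomparable. Hence there is an index $\lambda_R(i)\in[d]$ such that $f_R(b_i)$ comes before $f_R(a_i)$ in $L_{\lambda_R(i)}$.

\begin{claim}\label{cl:decode}
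The sequence $R$ is determined by the elements $f_R(t_1),\dots,f_R(t_k)$ of $U$ together with the pairs $(\lambda_R(i),|R_i|)$ for $i\in[N]$.
\end{claim}

\begin{proof}[Proof of Claim.]
Fix $i$ and consider the linear order $L_{\lambda_R(i)}$. It extends the order of $U$. So $f_R(t_j)$ comes before $f_R(b_i)$ if $j\notin R_i$, and after $f_R(a_i)$ if $j\in R_i$. Since $f_R(b_i)$ comes before $f_R(a_i)$, the set $R_i$ consists of the indices of the last $|R_i|$ among $f_R(t_1),\dots,f_R(t_k)$ in this order.
\end{proof}

There are $2^{kN}$ sequences $R$. By Claim~\ref{cl:decode} and the inequality $k+1\le n$,
\begin{equation}\label{eq:count}
 2^{kN}\le|U|^k\,\big(d(k+1)\big)^N\le|U|^k\,2^{\ell N}.
\end{equation}
It follows that
\[
 \log|U|\ \ge\ N-\frac{N\ell}{k}\ \ge\ \frac n2-\frac k2-\frac{n\ell}{2k}\ \ge\ \frac n2-\sqrt{n\ell}-1,
\]
which proves Theorem~\ref{th:dim}.

\section{Proof of Theorem~\ref{th:boolean}}\label{pf:boolean}

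Theorem~\ref{th:dim}, applied with $d\le n$, gives
\[
 \log b(n)\ge \frac n2-\sqrt{2n\log n}-1.
\]
We turn to the upper bound. Fix $0<\gamma<1/8$. Let $M$ be returned by Lemma~\ref{lm:reg} for $\e:=\gamma^4/2$. Let $n\ge1/\gamma$, and put
\[
 m:=\lceil n/2\rceil,\qquad s:=\lceil\gamma n\rceil .
\]
Note that $s\le2\gamma n<m$. Our host is the union of two families, neither of which depends on the poset to be embedded.

The first is $\C F:=\C F(n,m,s)$ from Lemma~\ref{lm:thin}. It satisfies
\begin{equation}\label{eq:F}
 |\C F|\le2^{n/2}\,\big(2^{h(2\gamma)n}+1\big).
\end{equation}
The second family $\C G$ consists of all $S\subseteq[n]$ with the following property. There is a partition of $[n]$ into $M$ (possibly empty) consecutive intervals and there are sets $Y$ and $J$, each a union of some of these intervals, such that
\begin{equation}\label{eq:defG}
 |Y|\le\Big(\frac12+\gamma\Big)n\qquad\mbox{and}\qquad|(S\bigtriangleup J)\setminus Y|\le\gamma n.
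\end{equation}
Such a set $S$ is determined by the partition and the four sets $Y$, $J$, $S\cap Y$ and $(S\bigtriangleup J)\setminus Y$. Hence
\begin{equation}\label{eq:G}
 |\C G|\le(n+1)^M\,4^M\,2^{(1/2+\gamma)n}\,2^{h(\gamma)n}.
\end{equation}

Let $P$ be any poset with $n$ elements. If it has an $s$-thin set of size $m$, then $\C F$ contains $P$ by Lemma~\ref{lm:thin}. So suppose that it has none. We show that $\C G$ contains $P$.

Let $V_1,\dots,V_M$ and $d_{ij}$ be given by Lemma~\ref{lm:reg}. Identify $P$ with $[n]$ so that the parts are consecutive intervals.

\begin{claim}\label{cl:down}
Every down-set $I$ of $P$ belongs to $\C G$.
\end{claim}

\begin{proof}[Proof of Claim.]
Call a part $V_i$ \emph{mixed} if both $|V_i\cap I|$ and $|V_i\setminus I|$ exceed $\gamma|V_i|$. Let $Y$ be the union of the mixed parts. Let $J$ be the union of the parts with $|V_i\setminus I|\le\gamma|V_i|$. On each part $V_i$ that is not mixed, $I$ and $J$ differ in at most $\gamma|V_i|$ elements. This gives the second condition in~(\ref{eq:defG}).

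It remains to bound $|Y|$. As $I$ is a down-set, $e(P\setminus I,I)=0$. Applying~(\ref{eq:reg}) first to $(Y,Y)$ and then to $(P\setminus I,I)$, we obtain
\begin{align*}
 e(Y,Y)&\le\e n^2+\sum_{i<j}d_{ij}\,|V_i\cap Y|\,|V_j\cap Y|\\
 &\le\e n^2+\frac1{\gamma^2}\sum_{i<j}d_{ij}\,|V_i\setminus I|\,|V_j\cap I|
 \ \le\ \e n^2+\frac{\e n^2}{\gamma^2}\ \le\ \gamma^2n^2.
\end{align*}
Thus at most $\gamma n$ elements of $Y$ have $\gamma n$ or more elements of $Y$ strictly below them. The other elements of $Y$ form an $s$-thin set, whose size is at most $m-1<n/2$ by our assumption. Therefore $|Y|\le n/2+\gamma n$, as required.
\end{proof}

By Claim~\ref{cl:down}, the embedding $z\mapsto\{y\in P:y\preceq z\}$ takes values in $\C G$. We conclude that $\C F\cup\C G\subseteq2^{[n]}$ is $n$-universal. By~(\ref{eq:F}) and~(\ref{eq:G}),
\[
 \limsup_{n\to\infty}\frac{\log b(n)}n\le\frac12+\gamma+h(2\gamma).
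\]
Letting $\gamma\to0$ completes the proof of Theorem~\ref{th:boolean}.

\section{Proof of Theorem~\ref{th:gap}}\label{pf:gap}

All tripartite graphs in this section come with specified parts $A_1,A_2,A_3$, which their subgraphs inherit. For such a graph $F$, let $D(F)$ be the acyclic digraph on $V(F)$ with the following arcs, where $v_i$ ranges over $A_i$:
\begin{itemize}
\item $v_1\to v_2$ and $v_2\to v_3$, whenever the respective pair is an edge of $F$;
\item $v_1\to v_3$, whenever $v_1v_3$ is \emph{not} an edge of $F$.
\end{itemize}
We have $D(F[X])=D(F)[X]$ for each $X\subseteq V(F)$. Also, $D(F)$ is a poset if and only if $F$ is triangle-free, and then its height is at most three.

We can assume that $\e<1/2$. Let $\delta:=\e/17$ and $K:=\lceil4/\delta\rceil$. We use a random subgraph of the Ruzsa--Szemer\'edi graph~\cite{RS}. Graphs in which each edge lies in one triangle were used by Fox and Zhao~\cite{FZ} in a related problem on homomorphisms to triangle-free graphs. The idea of controlling a hereditary closure through the sparsity of small subgraphs comes from Hatami and Hatami~\cite{HH}.

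\begin{claim}\label{cl:RS}
There is $q_0$ such that, for each $q\ge q_0$, some tripartite graph $G_q$ with $3q$ vertices has the following properties.
\begin{enumerate}
\item[(a)] Its triangles are edge-disjoint, and their number is between $q^{2-2\delta}$ and $q^2$.
\item[(b)] Each of its subgraphs with at most $q^{\delta/2}$ vertices has an orientation in which all out-degrees are at most $6K$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim.]
By Behrend's theorem~\cite{behrend}, there is a set $S$ of $q^{1-o(1)}$ integers between $1$ and $q/3$ with no non-trivial three-term arithmetic progression. Let $A_1,A_2,A_3$ be copies of $\mathbb Z_q$, and take the union of the $q|S|$ triangles
\[
 (x,\ x+s,\ x+2s),\qquad x\in\mathbb Z_q,\ s\in S.
\]
Any edge of such a triangle determines $x$ and $s$, so they are edge-disjoint. Any triangle in their union gives $s_1+s_2\equiv2s_3\pmod q$ with $s_1,s_2,s_3\in S$. This is then an equality of integers, so $s_1=s_2=s_3$. Thus there are no further triangles.

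Keep each triangle independently with probability $p:=q^{-\delta}$, and let $G_q$ consist of the edges of the kept triangles. By Chebyshev's inequality, (a) holds with probability $1-o(1)$.

Take a set of $m$ vertices, where $1\le m\le q^{\delta/2}$. At most $m^2$ of the original triangles have an edge inside it. If the set spans at least $3Km$ edges of $G_q$, then at least $Km$ of these triangles were kept. So the probability that some such set spans at least $3Km$ edges is at most
\[
 \sum_{1\le m\le q^{\delta/2}}(3q)^m\binom{m^2}{Km}p^{Km}
 \le\sum_{1\le m\le q^{\delta/2}}\big(3q\,(\mathrm e\,mp)^K\big)^m
 \le\sum_{m\ge1}\Big(\frac{3\mathrm e^K}{q}\Big)^m=o(1).
\]
If there is no such set, then each non-empty subgraph with at most $q^{\delta/2}$ vertices has a vertex of degree less than $6K$. We get~(b) by repeatedly deleting such a vertex and orienting its remaining edges away from it.
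\end{proof}

Let $\C P$ consist of all posets isomorphic to some $D(G_q[X])$, where $q\ge q_0$ and $G_q[X]$ is triangle-free. This class is hereditary.

First, we verify~(i), using the standard labelling of sparse graphs from~\cite{KNR}. Let $F'$ be the tripartite graph whose $i$-th part consists of all triples $(i,v,T)$ with $v\in[n]$, $T\subseteq[n]$ and $|T|\le6K$. Two triples $(i,v,T)$ and $(i',v',T')$ with $i\ne i'$ are adjacent if $v\in T'$ or $v'\in T$.

Suppose that $|X|\le n$ and $q>n^{2/\delta}$. Orient $G_q[X]$ as in Claim~\ref{cl:RS}(b) and give its vertices distinct numbers from $[n]$. Map each vertex to the triple formed by its part, its number and the set of numbers of its out-neighbours. This exhibits $G_q[X]$ as an induced subgraph of $F'$, with parts respected.

Now let $F$ be the disjoint union of $F'$ and all $G_q$ with $q_0\le q\le n^{2/\delta}$. Then $D(F)$ contains every member of $\C P_n$ as an induced subdigraph. It has at most $n^C$ vertices for some $C=C(\e)$, proving~(i).

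For~(ii), let a poset $U$ contain every member of $\C P_n$. Define a graph $H$ on $U\times\{1,2,3\}$ as follows. If $u\prec v$, join $(u,1)$ to $(v,2)$ and join $(u,2)$ to $(v,3)$. If $u\not\prec v$, join $(u,1)$ to $(v,3)$. Since $U$ is transitive, $H$ is triangle-free. Moreover, if $f$ embeds $D(G_q[X])$ into $U$, then sending each $x\in X\cap A_i$ to $(f(x),i)$ gives a homomorphism from $G_q[X]$ to $H$.

Put $q:=n^4$ and sample $n$ independent uniform vertices of $G_q$. By Claim~\ref{cl:RS}(a), they span a triangle with probability at most
\[
 \binom n3\frac{6q^2}{(3q)^3}\le\frac1n .
\]
If they span none, then they define a member of $\C P_n$, so the graph that they induce has a homomorphism to $H$. Thus Lemma~\ref{lm:sample} applies with
\[
 \eta:=\frac1n,\qquad \tau:=\frac{q^{2-2\delta}}{(3q)^2}=\frac{n^{-8\delta}}9,\qquad k:=\log(3|U|).
\]
For large $n$ we have $\eta\le\tau$, and so
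\[
 \log(3|U|)\ \ge\ \frac{\tau^2\sqrt n}{3}\ =\ \frac{n^{1/2-16\delta}}{243}.
\]
As $16\delta<\e$, this gives~(ii) for all large $n$ and completes the proof of Theorem~\ref{th:gap}.

\section{Concluding remarks}\label{conclusion}

Height three in Theorem~\ref{th:dim} cannot be replaced by height two. Indeed, let $A$ be the set of minimal elements of an $n$-element poset of height at most two, and let $B$ be its complement. Every subgraph of the complete bipartite graph between $A$ and $B$ has at most $n/4$ edges per vertex. By Hall's theorem, we can assign each pair $ab$ to one of its ends so that no element receives more than $\lceil n/4\rceil$ pairs. Fix one such assignment for each value of $|A|$. As coordinates, use the up-set $B$ together with
\begin{align*}
 Q_a&:=\{a\}\cup\{b\in B: a\prec b\mbox{ or $ab$ is assigned to $a$}\},&&a\in A,\\
 Q_b&:=(B\setminus\{b\})\cup\{a\in A: a\not\prec b\mbox{ and $ab$ is assigned to $a$}\},&&b\in B.
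\end{align*}
As in Lemma~\ref{lm:thin}, this gives an embedding. The image of a given element depends only on the relations in the pairs assigned to it. Hence $O(n^22^{n/4})$ subsets of $[n+1]$ suffice for all these posets.

Bastide, Groenland and Nenadov~\cite[Lemma~3.2]{BGN} embed all $n$-element posets with an antichain of size $a$ into a Boolean lattice of size $2^{n-a+O(\log n)}$. For every $a\ge n/2$, this is optimal up to a factor $2^{o(n)}$ among hosts of dimension $2^{o(n)}$. To see this, keep $k=o(n)$ as in Section~\ref{pf:dim} and take $N:=n-a-k$, which we may assume to be positive. Add isolated elements to $P_R$ until it has $n$ elements. They form an antichain of size $a$ together with $a_1,\dots,a_N$, and~(\ref{eq:count}) still holds.

The posets behind our lower bound look trivial from the point of view of poset limits~\cite{janson,HMPP}. When $k=o(n)$, all the posets $P_R$ have the same limit as the blow-ups of a two-element chain. Also, there are only $2^{o(n^2)}$ of them. The whole obstruction sits in $o(n)$ elements and one matching of missing relations, which explains why counting does not detect it.

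The main open problem is still whether $u(n)=2^{n/4+o(n)}$. By Corollary~\ref{cor}, a host of this size would have dimension at least $2^{n/16-o(n)}$. Theorem~\ref{th:gap} does not exclude such a host, since the loss that it exhibits is subexponential. It would be interesting to know whether some family of $n$-element posets has a universal digraph of size $2^{o(n)}$ but only exponentially large universal posets.

\end{document}
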